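\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\DeclareMathOperator{\SL}{SL}
\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{$L$-values of weak Maass forms at all complex arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diamantis and Rolen expressed the $L$-series of a harmonic Maass cusp form of integral weight as an integral over a closed horocycle. Their formula has two parameters, a real number $s$ and a point $w$ of a quadrant. We prove such a formula for every weak Maass form, of any real weight and any Laplace eigenvalue, and for polyharmonic forms. It holds for all complex $s$ and $w$, and we determine exactly where its kernel is singular in $w$. As applications, we obtain Hurwitz zeta formulas for all $L$-values of harmonic Maass forms, and we show that $L$-values are limits of convergent integrals over geodesic arcs. In particular, Zagier's ``central $L$-value'' of $j-744$ is the limit of its cycle integrals over the principal geodesics of discriminant $n^2-4$.
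\end{abstract}

\maketitle

\section{Introduction}\label{intro}
A modular form that grows exponentially at a cusp has neither a convergent Dirichlet series nor a convergent Mellin transform. Nevertheless, numbers that behave like its $L$-values occur as Fourier coefficients of theta lifts. The basic example concerns $J:=j-744$. Following a suggestion of Zagier, Bruinier, Funke and Imamoglu \cite{BFI} proved that the regularized period of $J$ along the imaginary axis is
\begin{equation}\label{Zag}
\int^{\mathrm{reg}}J(z)\frac{dz}{z}=-2\Re\int_i^{i+1}J(z)\psi(z)\,dz,\qquad \psi:=\Gamma'/\Gamma .
\end{equation}

Diamantis and Rolen \cite{DR} placed \eqref{Zag} in a family. They evaluated the $L$-series of \cite{DLRR} at the test functions $\varphi_s^w(t):=\mathbf 1_{[1,\infty)}(t)e^{-wt}t^{s-1}$. For large $\Re(w)$ the value is
\[
L_f(\varphi_s^w)=\int_1^\infty f(it)e^{-wt}t^{s-1}dt .
\]
It is continued in $w$ through the upper half-plane $\HH$, and one sets $L^*(f,s):=L_f(\varphi_s^0)$. Their main theorem \cite[Th.~4.4]{DR} writes $L_f(\varphi_s^w)$ as an integral over $[i,i+1]$ involving the Lerch zeta function
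\[
\zeta(s,a,z):=\sum_{m\ge0}e^{2\pi ima}(z+m)^{-s}.
\]
It requires that $s\in\R$, that $\Im(w)>0$ and $\Re(w)\ge0$, and that $f\in HC_k(N)$. Here $HC_k(N)$ is the space of harmonic Maass forms of weight $k\in\Z$ for $\Gamma_0(N)$ whose principal parts are polynomials without constant term.

In this paper we remove all of these restrictions. By a \emph{weak Maass form} we mean an automorphic eigenfunction of the weight $k$ Laplacian with at most linear exponential growth at the cusps. The general result is Theorem \ref{main}, of which the following is a special case.

\begin{theorem}\label{thmA}
Let $f$ be a weak Maass form of weight $k\in\R$ and eigenvalue $\lambda\in\C$, with $f(z+1)=e^{2\pi i\kappa}f(z)$ for some $\kappa\in\R$. Let $Z$ be the explicit series \eqref{Zdef}, which depends only on $k,\lambda,\kappa,s,w$. Then, for all $s\in\C$ and $w\in\HH$,
\[
L_f(\varphi_s^w)=\int_i^{i+1}\left(f(z)\frac{\partial Z}{\partial z}(z)+\frac{\partial f}{\partial\bar z}(z)Z(z)\right)dz .
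\]
The kernel $Z$, and with it this identity, continues analytically in $w$ along every path avoiding $S:=2\pi(\Z\pm\kappa)$. Every point of $S$ is a singularity of $Z$. For $w\in S$ the formula remains valid as an identity of meromorphic functions of $s$.
\end{theorem}

When $\lambda=0$, the coefficient of $f$ in the integrand is $i^{-s}e^{iwz}\zeta(1-s,\kappa+\frac w{2\pi},z)$, as in \cite{DR}. At $w=0$, the paper \cite{DR} treats weakly holomorphic cusp forms when $s$ is integral or negative, and non-holomorphic forms only when $s$ is a positive integer. We obtain one formula for all $s$. Let $\zeta(s,z)$ be the Hurwitz zeta function, $(s)_m$ the Pochhammer symbol and $\xi_kf:=2iy^k\overline{\partial f/\partial\bar z}$.

\begin{theorem}\label{thmB}
Let $f$ be a weak Maass form for $\Gamma_0(N)$ with eigenvalue $0$ and integral weight $k\le0$. Then, as meromorphic functions of $s\in\C$,
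\begin{multline*}
i^sL^*(f,s)=\int_i^{i+1}f(z)\zeta(1-s,z)\,dz\\
+\frac i2\sum_{m=0}^{|k|}\frac{|k|!}{2^m(|k|-m)!\,(s)_{m+1}}\int_i^{i+1}\overline{\xi_kf(z)}\Big(i^m\zeta(-s-m,z)+(-1)^mi^k\zeta(k-s,1-\bar z)\Big)dz .
\end{multline*}
For weakly holomorphic $f$ of any weight, the formula holds with the second line omitted.
\end{theorem}

Theorem \ref{hurw} gives the version for harmonic forms of arbitrary real weight.

Diamantis and Rolen also suggested that these $L$-values have an arithmetic or geometric meaning. Our formula leads to a geometric one. For an integer $n\ge4$ let $\varepsilon_n:=(n+\sqrt{n^2-4})/2$, and let $C_n$ be the closed geodesic on $\SL_2(\Z)\backslash\HH$ attached to the form $[1,-n,1]$. Let $\ell\in[0,2\log\varepsilon_n]$ be arc length on $C_n$, measured towards $\varepsilon_n$ from the point with $|z|=1$ on the semicircle joining $\varepsilon_n^{-1}$ to $\varepsilon_n$.

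\begin{theorem}\label{thmC}
As $n\to\infty$, uniformly for bounded $t\in\frac{\pi}{\log\varepsilon_n}\Z$, we have
\[
\int_{C_n}J(z)e^{it\ell}d\ell=2\Re L^*(J,it)+O(1/n).
\]
In particular, $\int_{C_n}J\,d\ell$ converges to the number \eqref{Zag}.
\end{theorem}

Theorem \ref{geo} is the corresponding statement for all weights, all eigenvalues and all $s\in\C$.

\section{Context and motivation}
Several formulas of the type \eqref{Zag} are known. The paper \cite{BFI} treats the central value of harmonic forms of weight $0$. Alfes-Neumann and Schwagenscheidt \cite{AS} treat the central value of harmonic forms of positive even weight, and they allow the non-holomorphic part to grow exponentially. Diamantis and Str\"omberg \cite{DS} extended \cite{DR} to central derivatives for weakly holomorphic cusp forms. They pass to $w=0$ by Erd\'elyi's expansion of the Lerch zeta function. That argument readily gives Theorem \ref{thmB} for weakly holomorphic cusp forms, so the new content of that theorem lies in the remaining cases. Regularized $L$-functions defined through incomplete Gamma functions were studied in \cite{BFK} and, for a class of real-analytic forms, in \cite{DD}.

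The proof in \cite{DR}, like that in \cite{BFI}, turns the vertical ray into a horizontal one and sums over translates. For holomorphic $f$ this is Cauchy's theorem, and for harmonic $f$ the defect is expressed through $\xi_kf$. If $\lambda\ne0$, then $\xi_kf$ is no longer holomorphic, and we know of no earlier formula in that case.

We keep the idea of turning the ray, but first extend the test function from the imaginary axis to an eigenfunction of the transposed Laplacian. This makes the integrand part of a closed $1$-form. The extension is given by Riemann's classical method for the Euler--Poisson--Darboux equation, in the complex form of Vekua \cite{V}. It splits into two eigenfunctions, one decaying to the right and one to the left, and $Z$ is the sum of their one-sided averages. Green's forms and one-sided averages are standard tools in the theory of period functions; see \cite{BLZ, BCD}.

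Theorem \ref{thmC} is related to Kaneko's ``values'' of $j$ at real quadratic numbers \cite{K}. Bengoechea and Imamoglu \cite{BI}, who also credit P\"apcke, proved that the mean of $j$ over $C_n$ tends to $744$. Theorem \ref{thmC} identifies the next term:
\[
\frac1{2\log\varepsilon_n}\int_{C_n}j\,d\ell=744-\frac{1}{\log\varepsilon_n}\Re\int_i^{i+1}J(z)\psi(z)\,dz+O\Big(\frac1{n\log n}\Big).
\]
A different description of the regularized periods by convergent integrals, in which $J$ is modified and the geodesic is kept, is due to Andersen \cite{An}.

Section \ref{prelim} fixes the class of functions we consider. Section \ref{mainS} constructs $Z$ and proves the main theorem. Section \ref{appl} specializes it to harmonic forms and to $w=0$, and Section \ref{cyc} treats geodesic arcs.

\section{Weak Maass forms and their $L$-series}\label{prelim}
We write $z=x+iy$, denote partial derivatives by subscripts, and use principal branches of all powers. For $k\in\R$, the weight $k$ Laplacian and its transpose are
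\[
\Delta_k:=-4y^{2-k}\partial_z\,y^k\partial_{\bar z},\qquad \Delta_k^*:=-4y^{2-k}\partial_{\bar z}\,y^k\partial_z .
\]
For $\lambda\in\C$ we choose $\nu,\nu'$ with $\nu+\nu'=1-k$ and $\nu\nu'=\lambda$, and we put
\[
p(s):=(s+\nu)(s+\nu')=s^2+(1-k)s+\lambda .
\]
Only the behavior of $f$ at one cusp will matter.

\begin{definition}\label{defW}
For $\kappa\in\R$ and $r\in\N$, let $\W^r_k(\lambda,\kappa)$ be the space of smooth $f\colon\HH\to\C$ such that:
\begin{enumerate}
\item[i).] $f(z+1)=e^{2\pi i\kappa}f(z)$;
\item[ii).] $(\Delta_k-\lambda)^rf=0$;
\item[iii).] $f(z)=O(e^{Cy})$ as $y\to\infty$, for some $C=C_f\in\R$.
\end{enumerate}
\end{definition}

Weak Maass forms with a unitary multiplier system, expanded at any cusp scaled to width $1$, satisfy these conditions with $r=1$. Polyharmonic forms satisfy them with $\lambda=0$. The operator $y^{-2r}(\Delta_k-\lambda)^r$ is uniformly elliptic on $y\ge1$, and its coefficients are bounded there with all their derivatives. By interior estimates, all derivatives of $f$ are therefore $O(e^{Cy})$ as well.

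For $y_0>0$, $s\in\C$ and $\Re(w)>C_f$, set
\[
L_f(s,w;y_0):=\int_{y_0}^\infty f(it)e^{-wt}t^{s-1}dt,\qquad L_f(\varphi_s^w):=L_f(s,w;1).
\]
For $f\in HC_k(N)$ this agrees with the $L$-series of \cite{DLRR}; see \cite[Lemma 3.4]{DR}.

Let $\mathcal N:=2\pi(\Z+\kappa)$, so that $S=\mathcal N\cup(-\mathcal N)$. Each $f\in\W_k^1(\lambda,\kappa)$ is a sum of \emph{modes} $c_\alpha(y)e^{i\alpha x}$ with $\alpha\in\mathcal N$, where $c_\alpha$ solves
\begin{equation}\label{ode}
t^2c''+ktc'+(\lambda+k\alpha t-\alpha^2t^2)c=0 .
\end{equation}
Conversely, every solution of \eqref{ode} gives a mode in $\W^1_k(\lambda,\kappa)$.

Suppose that $\alpha=\pm a$ with $a>0$. A basis of solutions is $h_1(at),h_2(at)$, where $h_1(X)$ and $h_2(X)$ are constant multiples of the Whittaker functions
\[
X^{-k/2}W_{\pm k/2,(\nu-\nu')/2}(2X)\qquad\text{and}\qquad X^{-k/2}W_{\mp k/2,(\nu-\nu')/2}(2e^{\pi i}X).
\]
These are entire in $\lambda$. By (13.19.3) of \cite{NIST} we may normalize them so that
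\begin{equation}\label{asym}
h_1(X)=X^{\beta_1}e^{-X}\big(1+O(1/X)\big),\qquad h_2(X)=X^{\beta_2}e^{X}\big(1+O(1/X)\big)
\end{equation}
as $X\to\infty$ in $-3\pi/4\le\arg X\le0$. Here $(\beta_1,\beta_2)$ is $(0,-k)$ if $\alpha>0$ and $(-k,0)$ if $\alpha<0$. The last factors in \eqref{asym} have complete asymptotic expansions in $1/X$, locally uniformly in $\lambda$. The Wronskian is $h_1h_2'-h_1'h_2=2X^{-k}$.

For large $a$, condition iii) forces $c_\alpha(y)=c_\alpha(1)h_1(ay)/h_1(a)$, which is $O(y^{|k|}e^{-a(y-1)})$ for $y\ge1$. Hence every $f\in\W_k^1(\lambda,\kappa)$ has the form
\begin{equation}\label{split}
f=(\text{a finite sum of modes})+f_*,\qquad f_*=O(e^{-y})\ \text{ as }y\to\infty .
\end{equation}

\begin{lemma}\label{mode}
Let $c$ solve \eqref{ode} and let $y>0$. The function $\mathcal L(w):=\int_y^\infty c(t)e^{-wt}t^{s-1}dt$, defined for $\Re(w)>|\alpha|$, continues analytically along every path avoiding $\pm\alpha$. Continuity in $y$ and holomorphy in $(s,\lambda)$ are preserved by the continuation.
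\end{lemma}
\begin{proof}
The function $g(t)=t^{s-1}c(t)$ satisfies $t^2g''+B_1tg'+(B_2+k\alpha t-\alpha^2t^2)g=0$, where $B_1,B_2$ are polynomials in $s$ and $\lambda$. Integration by parts shows that
\[
\big((w^2-\alpha^2)\mathcal L\big)''-\big((B_1w+k\alpha)\mathcal L\big)'+B_2\mathcal L
\]
is $e^{-wy}$ times a polynomial in $w$. This linear differential equation has no finite singular points other than $\pm\alpha$.
\end{proof}

\begin{remark}\label{noconst}
Suppose that $f\in\W_k^1(\lambda,\kappa)$ has no mode with $\alpha=0$. By \eqref{split} and Lemma \ref{mode}, $L_f(\varphi_s^w)$ extends holomorphically through $\HH$ to a neighborhood of $w=0$, for all $s$. So $L^*(f,s)$ is entire, and for $f\in HC_k(N)$ it is the function considered in \cite{DR}.
\end{remark}

\section{The main formula}\label{mainS}
For smooth functions $f,H$ we use the Green's form
\[
\{f,H\}:=y^k\big(fH_z\,dz+f_{\bar z}H\,d\bar z\big).
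\]
Directly from the definitions of $\Delta_k$ and $\Delta_k^*$,
\begin{equation}\label{green}
d\{f,H\}=\tfrac14y^{k-2}\big(f\Delta_k^*H-H\Delta_kf\big)\,dz\wedge d\bar z .
\end{equation}
We will construct solutions of $\Delta_k^*H=\lambda H$ by restricting holomorphic functions $H(z,u)$ on $\HH^2$ to $u=-\bar z$, and we write $H(z)$ for the restriction. Since $z+u=2iy$, the equation to be solved is
\begin{equation}\label{EPD}
(z+u)^2H_{zu}+k(z+u)H_z+\lambda H=0 .
\end{equation}
Let $F(\sigma):={}_2F_1(\nu,\nu';1;\sigma)$. It is holomorphic on $\C\setminus[1,\infty)$ and entire in $\lambda$. For $z,u,\tau\in\HH$ set
\[
R(z,u;\tau):=\Big(\frac{\tau+u}{2i}\Big)^{-k}F(\sigma),\qquad \sigma:=-\frac{(z-\tau)(u-\tau)}{2\tau(z+u)} .
\]
This is the Riemann function of \eqref{EPD}, suitably normalized.

\begin{lemma}\label{riem}
The function $R$ is holomorphic on $\HH^3$ and satisfies \eqref{EPD} in $(z,u)$. Moreover,
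\begin{equation}\label{char}
R\big|_{\tau=z}=\Big(\frac{z+u}{2i}\Big)^{-k},\qquad R_z\big|_{\tau=u}=0 .
\end{equation}
For $\lambda$ in a compact set there is an $A$ such that $R\ll_\delta(|z|+|u|+|\tau|)^A$ whenever $z,u,\tau$ have imaginary parts at least $\delta>0$.
\end{lemma}
\begin{proof}
Let $M(v):=(v+\tau)/(v+u)$. The set $M(\HH)$ is a disc or a point, and it does not contain $0$. By convexity,
\begin{equation}\label{oneminus}
1-\sigma=\frac{(z+\tau)(u+\tau)}{2\tau(z+u)}=\frac{M(z)}{M(\tau)}
\end{equation}
does not lie in $(-\infty,0]$. So $R$ is holomorphic. Differentiation gives
\[
\sigma_z=\frac{\tau^2-u^2}{2\tau(z+u)^2},\qquad (z+u)^2\sigma_z\sigma_u=-\sigma(1-\sigma),\qquad (z+u)^2\sigma_{zu}=2\sigma-1,
\]
and $\big(z+u-\frac{(z+u)^2}{\tau+u}\big)\sigma_z=-\sigma$. Hence, for $H=R$, the left side of \eqref{EPD} is
\[
-\Big(\frac{\tau+u}{2i}\Big)^{-k}\Big(\sigma(1-\sigma)F''+\big(1-(2-k)\sigma\big)F'-\lambda F\Big).
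\]
This vanishes by the hypergeometric equation. Equation \eqref{char} holds because $\sigma=0$ at $\tau=z$ and $\sigma_z=0$ at $\tau=u$.

Finally, $1$ and $\infty$ are regular singular points of the hypergeometric equation. So
\begin{equation}\label{Fbound}
F(\sigma)\ll|1-\sigma|^{A_0}+|1-\sigma|^{-A_0}
\end{equation}
on the cut plane, for some $A_0$ and uniformly for $\lambda$ in a compact set. Together with \eqref{oneminus}, this gives the bound for $R$.
\end{proof}

Put $\Phi(\tau):=i^{-s}e^{iw\tau}\tau^{s-1}$, so that $\Phi(\tau)d\tau=e^{-wt}t^{s-1}dt$ for $\tau=it$. For all $s,w\in\C$ let
\[
\Psi(z,u):=\int_u^zR(z,u;\tau)\Phi(\tau)\,d\tau .
\]
For $w\in\HH$ we have $\Psi=G^+-G^-$, where, with horizontal paths of integration,
\[
G^+(z,u):=-\int_z^{z+\infty}R(z,u;\tau)\Phi(\tau)\,d\tau,\qquad G^-(z,u):=-\int_u^{u+\infty}R(z,u;\tau)\Phi(\tau)\,d\tau .
\]
Our kernel is
\begin{equation}\label{Zdef}
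Z(z):=\sum_{m\ge0}e^{2\pi im\kappa}G^+(z+m)+\sum_{m<0}e^{2\pi im\kappa}G^-(z+m).
\end{equation}

\begin{lemma}\label{kernel}
Let $s\in\C$ and $w\in\HH$.
\begin{enumerate}
\item[i).] The functions $G^\pm$, $\Psi$ and $Z$ are annihilated by $\Delta_k^*-\lambda$ and are holomorphic in $(s,w,\lambda)$.
\item[ii).] On the imaginary axis, $\Psi=0$ and $y^k\Psi_z=\Phi$.
\item[iii).] We have $Z(z)-e^{2\pi i\kappa}Z(z+1)=\Psi(z)$.
\item[iv).] For $0\le x\le1$ and $y\ge1$, both $Z$ and $Z_z$ are $O(y^{A'}e^{-y\Re(w)})$ for some $A'$, locally uniformly in $\lambda$.
\end{enumerate}
If $\Re(s)$ is sufficiently negative, then $G^\pm$, $Z$ and their derivatives extend continuously to $\Im(w)\ge0$, and they are given there by the same absolutely convergent expressions.
\end{lemma}
\begin{proof}
In two variables, the $m$-th term of \eqref{Zdef} is $e^{2\pi im\kappa}G^\pm(z+m,u-m)$. Suppose that $z$ and $u$ are at bounded distance from $iy$ and have imaginary parts at least $\delta$. On the path of integration of the $m$-th term we then have $\Re(\tau)\ge|m|-O(1)$ and $|e^{iw\tau}|\ll e^{-y\Re(w)-\Re(\tau)\Im(w)}$. By Lemma \ref{riem}, this term is
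\[
\ll(1+y)^{A'}e^{-y\Re(w)-|m|\Im(w)/2}.
\]
This proves convergence and holomorphy, and Cauchy's estimate gives iv). For $(z,u)$ in a compact set and bounded $w$ with $\Im(w)\ge0$, the integrand is $O(|\tau|^{A+\Re(s)-1})$. This proves the last assertion, for $\Re(s)<-A-1$.

When we substitute $G^\pm$ in \eqref{EPD}, only the terms coming from the variable endpoint survive. By \eqref{char}, for $G^+$ they are
\[
\Phi(z)\big((z+u)^2\partial_u+k(z+u)\big)\Big(\frac{z+u}{2i}\Big)^{-k}=0,
\]
and for $G^-$ they are $(z+u)^2\Phi(u)R_z|_{\tau=u}=0$. This gives i). On the imaginary axis $u=z$, so ii) follows from \eqref{char}. Part iii) follows by shifting $m$ in \eqref{Zdef}.
\end{proof}

For $f\in\W_k^r(\lambda,\kappa)$ we set
\[
\omega_f:=\sum_{m=0}^{r-1}\frac1{m!}\big\{(\Delta_k-\lambda)^mf,\ \partial_\lambda^mZ\big\}.
\]
For $r=1$ this is $\{f,Z\}$.

\begin{proposition}\label{stokes}
If $s\in\C$, $w\in\HH$ and $\Re(w)>C_f$, then $L_f(s,w;y_0)=\int_{iy_0}^{iy_0+1}\omega_f$.
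\end{proposition}
\begin{proof}
Put $f_m:=(\Delta_k-\lambda)^mf$ and $Z_m:=\partial_\lambda^mZ/m!$, with $Z_{-1}:=0$. Differentiating $\Delta_k^*Z=\lambda Z$ in $\lambda$ gives $(\Delta_k^*-\lambda)Z_m=Z_{m-1}$. By \eqref{green}, $d\omega_f$ is a multiple of
\[
\sum_{m=0}^{r-1}(f_mZ_{m-1}-f_{m+1}Z_m)=-f_rZ_{r-1}=0 .
\]
We integrate $\omega_f$ around the rectangle $0\le x\le1$, $y_0\le y\le Y$. By Lemma \ref{kernel} iii), the two vertical sides combine to give
\[
\Big(\int_{iy_0}^{iy_0+1}-\int_{iY}^{iY+1}\Big)\omega_f=\sum_{m=0}^{r-1}\frac1{m!}\int_{iy_0}^{iY}\{f_m,\partial_\lambda^m\Psi\}.
\]
By Lemma \ref{kernel} ii), the values of $\Psi$ and $\Psi_z$ on the imaginary axis do not depend on $\lambda$. So the terms with $m\ge1$ vanish, and the term $m=0$ is $\int_{y_0}^Yf(it)e^{-wt}t^{s-1}dt$. By Lemma \ref{kernel} iv) and Cauchy's estimate in $\lambda$, the integral at height $Y$ tends to $0$ as $Y\to\infty$.
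\end{proof}

We next continue the kernel beyond $w\in\HH$.

\begin{proposition}\label{cont}
\begin{enumerate}
\item[i).] The kernel $Z$ continues in $w$ along every path in $\C\setminus S$ starting in $\HH$. The continuation is smooth in all variables and holomorphic in $(s,w,\lambda)$.
\item[ii).] Let $w\in S$, and define $Z$ for sufficiently negative $\Re(s)$ by Lemma \ref{kernel}. If $w=0$, then $p(s)Z$ extends to a smooth function that is entire in $(s,\lambda)$. If $w\neq0$, the same holds for $Z/(\Gamma(-s)\Gamma(k-s))$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\alpha\in\mathcal N$ and $y>0$, let $c_{\alpha,y}$ be the solution of \eqref{ode} with $c(y)=0$ and $c'(y)=1$. Put
\[
\mathcal L_\alpha(y):=\int_y^\infty c_{\alpha,y}(t)e^{-wt}t^{s-1}dt,
\]
continued to $w\in\HH$ by Lemma \ref{mode}. At height $y$, the mode $f$ attached to $c_{\alpha,y}$ satisfies $f=0$ and $f_{\bar z}=\frac i2e^{i\alpha x}$. Proposition \ref{stokes} with $y_0=y$, and the identity theorem, therefore give
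\begin{equation}\label{coef}
\int_0^1Z(x+iy)e^{i\alpha x}dx=-2iy^{-k}\mathcal L_\alpha(y)\qquad(w\in\HH).
\end{equation}

Suppose that $a=|\alpha|>0$. From the Wronskian we obtain
\begin{equation}\label{twoint}
\mathcal L_\alpha(y)=\frac{(ay)^k}{2a}\big(h_1(ay)I_2-h_2(ay)I_1\big),\qquad I_l:=\int_y^\infty h_l(at)e^{-wt}t^{s-1}dt .
\end{equation}
The integral $I_1$ converges for $\Re(w)>-a$. If $\pi/4<\arg(w-a)<\pi/2$, then \eqref{asym} allows us to turn the path of $I_2$ clockwise to the ray $t=y+ve^{-3\pi i/4}$, $v\ge0$. The new integral continues $I_2$ to the half-plane $\pi/4<\arg(w-a)<5\pi/4$, which contains the disc $|w|\le a/2$. For $w$ in this disc and $t$ on the ray, we have
\[
|t|\ge y/\sqrt2,\qquad |e^{(a-w)(t-y)}|\le e^{-av/5}.
\]
Let $(y,s,w,\lambda)$ range over a compact subset of $\R_{>0}\times\C^3$, and let $a$ be large. Then \eqref{asym} gives $I_l\ll|h_l(ay)|/a$ for $l=1,2$, and $(ay)^kh_1(ay)h_2(ay)\ll1$. Hence
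\begin{equation}\label{decay}
\mathcal L_\alpha(y)\ll\alpha^{-2}.
\end{equation}
By \eqref{coef} and \eqref{decay}, for $w\in\HH$ we have the uniformly convergent expansion
\begin{equation}\label{four}
Z(x+iy)=-2iy^{-k}\sum_{\alpha\in\mathcal N}\mathcal L_\alpha(y)e^{-i\alpha x}\qquad(0\le x\le1).
\end{equation}

A given path in $\C\setminus S$ lies in some disc $|w|<T$. If $T$ is large, the terms of \eqref{four} with $|\alpha|>2T$ have a sum that is holomorphic in this disc. The finitely many other terms continue along the path by Lemma \ref{mode}. This continues $Z$ as a continuous function on the strip $0\le x\le1$, satisfying $Z(iy)=e^{2\pi i\kappa}Z(iy+1)$. Since $\Psi$ is entire in $(s,w,\lambda)$ and vanishes on the imaginary axis, Lemma \ref{kernel} iii) extends it continuously to $z\in\HH$.

By the identity theorem, $\Delta_k^*Z=\lambda Z$ still holds in the sense of distributions. So $Z$ is annihilated by the elliptic operator
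\[
\Delta_k^*-\lambda-\partial_s\partial_{\bar s}-\partial_w\partial_{\bar w}-\partial_\lambda\partial_{\bar\lambda},
\]
and it is smooth in all variables. This proves i).

For ii), let $w$ tend from $\HH$ to a point $w_0\in S$, with $\Re(s)$ sufficiently negative. The terms of \eqref{four} with $|\alpha|\ne|w_0|$ have a sum that is entire in $(s,\lambda)$. If $w_0=0$, we multiply \eqref{ode} by $t^{s-1}$ and integrate by parts, which gives
\[
\mathcal L_0(y)=y^{s+1}/p(s).
\]
If $|\alpha|=|w_0|>0$, we use \eqref{twoint} with the turned path for $I_2$. One of the two integrands decays exponentially, and its integral is entire. The other has an asymptotic expansion in the powers $t^{s+\beta-1-m}$, $m\ge0$, where $\beta\in\{0,-k\}$. Subtracting initial terms of this expansion continues its integral to all $s$, with at most simple poles at $s=m-\beta$. Smoothness follows as in i).
\end{proof}

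We can now state and prove our main result.

\begin{theorem}\label{main}
Let $k,\kappa\in\R$, $\lambda\in\C$, $r\in\N$ and $y_0>0$. For every $f\in\W_k^r(\lambda,\kappa)$ and every $s\in\C$, the function $L_f(s,w;y_0)$ continues analytically to $w\in\HH$, and from there along every path in $\C\setminus S$. On each branch,
\begin{equation}\label{maineq}
L_f(s,w;y_0)=\sum_{m=0}^{r-1}\frac1{m!}\int_{iy_0}^{iy_0+1}\big\{(\Delta_k-\lambda)^mf,\ \partial_\lambda^mZ\big\}.
\end{equation}
At each $w_0\in S$, both sides have a limit from $\HH$ when $\Re(s)$ is sufficiently negative. These limits continue meromorphically to $s\in\C$ and satisfy \eqref{maineq}.

The set $S$ cannot be reduced: for every $s\in\C$ and $w_0\in S$ there is an $f\in\W_k^1(\lambda,\kappa)$ such that $L_f$ has no holomorphic extension from $\HH$ to $w_0$. In particular, $Z$ has none.
\end{theorem}
\begin{proof}
All but the last paragraph follows from Propositions \ref{stokes} and \ref{cont} and the last assertion of Lemma \ref{kernel}.

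Given $w_0\in S$, choose $\alpha\in\mathcal N$ with $a=|\alpha|=|w_0|$. Let $c(t)$ be $h_1(at)$, $t^\nu$ or $h_2(at)$ according as $w_0$ is negative, zero or positive, and let $f=c(y)e^{i\alpha x}$. Then $c(t)t^{s-1}\sim Bt^be^{w_0t}$ as $t\to\infty$, for some $B\ne0$ and $b\in\C$. So the integral defining $L_f$ converges for $\Re(w)>w_0$. If $m+\Re(b)>0$, then
\[
(-\partial_w)^mL_f(s,w_0+\delta;y_0)\sim B\,\Gamma(b+m+1)\delta^{-b-m-1}\qquad(\delta\to0^+),
\]
which is unbounded.
\end{proof}

The case $r=y_0=1$ is Theorem \ref{thmA}, because $d\bar z=dz$ on the horocycle.

\begin{remark}
On $[i,i+1]$, the functions $Z_z$ and $Z$ are the only continuous kernels for which Theorem \ref{thmA} holds on all of $\W_k^1(\lambda,\kappa)$. Indeed, for each $\alpha\in\mathcal N$ there are modes for which $(f,f_{\bar z})$ restricts to $(e^{i\alpha x},0)$ and to $(0,e^{i\alpha x})$.
\end{remark}

\begin{remark}
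Singularities in $\HH$ can be allowed. Suppose that, on $y\ge y_0$, the conditions of Definition \ref{defW} hold away from the translates of finitely many points $z_l$ with $0<\Re(z_l)<1$ and $\Im(z_l)>y_0$. Removing small discs from the rectangle in the proof of Proposition \ref{stokes} gives \eqref{maineq} with the additional term $-\sum_l\oint_{z_l}\omega_f$ on the right. This covers meromorphic and polar harmonic forms with no pole on the ray or on the horocycle.
\end{remark}

\section{The values of $L^*(f,s)$}\label{appl}
Theorem \ref{main} defines $L^*(f,s):=L_f(s,0;1)$ for all $f\in\W_k^r(\lambda,\kappa)$. By Proposition \ref{cont}, $p(s)^rL^*(f,s)$ is entire, and $L^*(f,s)$ itself is entire if $\kappa\notin\Z$. We now make the kernel explicit for harmonic forms.

\subsection{The case $\lambda=0$}
Here $F=1$, so $R$ does not depend on $z$. Hence $G^-_z=0$ and $y^kG^+_z=\Phi(z)$. Since $y^kf_{\bar z}=\frac i2\overline{\xi_kf}$, Theorem \ref{main} takes the following form.

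\begin{corollary}
Let $f\in\W_k^1(0,\kappa)$. For all $s\in\C$ and $w\in\HH$,
\[
L_f(\varphi_s^w)=i^{-s}\int_i^{i+1}\Big(f(z)e^{iwz}\zeta\Big(1-s,\kappa+\frac w{2\pi},z\Big)+\frac1{2i}\overline{\xi_kf(z)}K(x)\Big)dz,
\]
where
\[
K(x):=\sum_{m\in\Z}e^{2\pi im\kappa}\int_{|x+m|}^\infty\Big(1+\frac{v-x-m}{2i}\Big)^{-k}e^{iw(v+i)}(v+i)^{s-1}dv .
\]
\end{corollary}

For $\kappa=0$ the first term is that of \cite[Th.~4.4]{DR}. The second term there involves the values of the shadow at all heights $y\ge1$, whereas here only its values on the horocycle occur.

\subsection{The case $\lambda=w=0$}
For sufficiently negative $\Re(s)$, set
\[
\zeta_k(1-s,z):=\int_z^{z+\infty}\Big(\frac{\tau-\bar z}{2i}\Big)^{-k}\zeta(1-s,\tau)\,d\tau
\]
and
\[
b_k(s):=\int_1^\infty\Big(\frac{1+t}2\Big)^{-k}t^{s-1}dt=\frac{2^k}{k-s}\,{}_2F_1(k,k-s;k-s+1;-1).
\]

\begin{theorem}\label{hurw}
Let $k\in\R$. The function $\zeta_k(1-s,z)$ continues meromorphically to $s\in\C$. For each $f\in\W_k^1(0,0)$ we have, as meromorphic functions of $s$,
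\[
L^*(f,s)=i^{-s}\int_i^{i+1}\Big(f(z)\zeta(1-s,z)+\frac1{2i}\overline{\xi_kf(z)}\big(\zeta_k(1-s,z)+i^kb_k(s)\zeta(k-s,1-\bar z)\big)\Big)dz .
\]
\end{theorem}
\begin{proof}
Let $w=0$ and let $\Re(s)$ be sufficiently negative. We can move the path defining $G^-$ to the ray $\tau=tu$, $t\ge1$. This gives $G^-=-i^{k-s}b_k(s)u^{s-k}$. In $G^+(z+m)$ we substitute $\tau+m$ for $\tau$. Summing over $m$, we get
\[
Z(z)=-i^{-s}\big(\zeta_k(1-s,z)+i^kb_k(s)\zeta(k-s,1-\bar z)\big),\qquad y^kZ_z=i^{-s}\zeta(1-s,z).
\]
The first identity and Proposition \ref{cont} ii) continue $\zeta_k$. The formula then follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The weakly holomorphic case is immediate, since then $\xi_kf=0$. Let $k\le0$ be an integer. The function $\zeta(-s-m,\tau)/(s)_{m+1}$ is an $(m+1)$-fold primitive of $\zeta(1-s,\tau)$. For $y=1$ and sufficiently negative $\Re(s)$, repeated integration by parts therefore gives
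\[
\zeta_k(1-s,z)=-\sum_{m=0}^{|k|}\frac{|k|!\,(i/2)^m}{(|k|-m)!\,(s)_{m+1}}\zeta(-s-m,z),\qquad
b_k(s)=-\sum_{m=0}^{|k|}\frac{|k|!\,(-1/2)^m}{(|k|-m)!\,(s)_{m+1}} .
\]
We insert these expressions in Theorem \ref{hurw}.
\end{proof}

Since $\zeta(1-s,z)=-1/s-\psi(z)+O(s)$, we recover the identity $L^*(f,0)=-\int_i^{i+1}f\psi\,dz$ of \cite{DR} for weakly holomorphic cusp forms.

\section{$L$-values as limits of cycle integrals}\label{cyc}
In this section $w=0$, and $f\in\W_k^1(\lambda,0)$ has no mode with $\alpha=0$. This can always be arranged by subtracting that mode. For any function $H$ put $H^c(z):=\overline{H(-\bar z)}$, so that $f^c\in\W_k^1(\bar\lambda,0)$. Let $f^\sharp$ be the sum of the finitely many modes of $f$ that have $\alpha>0$ and are unbounded as $y\to\infty$. By Remark \ref{noconst}, the function
\[
L^\natural(f,s):=L^*(f-f^\sharp,s)+\overline{L^*\big((f^\sharp)^c,\bar s\big)}
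\]
is entire. If $f\in HC_k(N)$, then $f^\sharp=0$ and $L^\natural(f,s)=L^*(f,s)$.

We will use two facts about Green's forms. First, a solution $H$ of $\Delta_k^*H=\lambda H$ is determined by the restrictions to a geodesic of the forms $\{\phi,H\}$, with $\phi$ smooth. Indeed, these determine the Cauchy data of the real-analytic function $H$. Second, let $\iota(z)=n-\bar z$ with $n\in\R$, and put $H^\iota:=\overline{H\circ\iota}$. The map $H\mapsto H^\iota$ commutes with $\Delta_k^*$, and the chain rule gives
\begin{equation}\label{refl}
\overline{\iota^*\{\phi,H\}}=\{\phi^\iota,H^\iota\}.
\end{equation}
We write $\Psi^{s,\lambda}$ when the parameters matter. Taking $n=0$ and using Lemma \ref{kernel} ii), we get $(\Psi^{\bar s,\bar\lambda})^c=\Psi^{s,\lambda}$.

Since $w=0$, the function $\Psi$ is homogeneous of degree $s-k$. So are $G^\pm$, for sufficiently negative $\Re(s)$. Each of them therefore has the form $y^{s-k}\theta(x/y)$, where the eigenvalue equation reads
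\[
\theta''+ik\theta'+(D-\nu)(D-\nu')\theta=0,\qquad D:=s-k-v\frac d{dv}.
\]
This equation has no real singular point. It has a regular singular point at $\infty$, with leading powers $v^{s-k-\nu}$ and $v^{s-k-\nu'}$. Thus
\begin{equation}\label{symb}
\theta^{(m)}(v)\ll_m(1+|v|)^{A-m}\qquad(v\in\R,\ m\ge0)
\end{equation}
for any $A>\Re(s)-k-\min(\Re\nu,\Re\nu')$. For $\Psi$, and $s$ in a compact set, \eqref{symb} holds uniformly with some $A$. This follows from Gronwall's inequality for $(\theta,v\theta')$ and repeated differentiation of the equation.

\begin{lemma}\label{oneside}
If $\Re(s)$ is sufficiently negative, then $\int_i^{i+\infty}\{f,\Psi\}=L^\natural(f,s)$.
\end{lemma}
\begin{proof}
All integrals below converge absolutely, by \eqref{symb}. Inserting \eqref{Zdef} in \eqref{maineq} and unfolding, we obtain
\[
L^*(f,s)=\int_i^{i+\infty}\{f,G^+\}+\int_{i-\infty}^i\{f,G^-\}.
\]
With $I^\pm(f):=\int_{i+\R}\{f,G^\pm\}$, this can be written in two ways:
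\begin{equation}\label{twoways}
L^*(f,s)=\int_i^{i+\infty}\{f,\Psi\}+I^-(f)=\int_i^{i-\infty}\{f,\Psi\}+I^+(f).
\end{equation}
The forms $\{f,G^\pm\}$ are closed, so the line in $I^\pm(f)$ can be moved to any height. Letting the height tend to $\infty$, we see that $I^\pm(f)=0$ if $f$ decays exponentially.

Next we move the paths defining $G^+$ and $G^-$ to the rays $\tau=tz$ and $\tau=tu$. For $z=i+x$ and $u=i-x$ this gives
\begin{align*}
G^+&=-i^{-s}z^s\int_1^\infty\Big(1+\frac{(t-1)z}{2i}\Big)^{-k}F(\sigma_t(z))\,t^{s-1}dt,\\
G^-&=-i^{k-s}u^{s-k}\int_1^\infty\Big(\frac{1+t}2\Big)^{-k}F(\sigma_t(u))\,t^{s-1}dt,
\end{align*}
where $1-\sigma_t(v)=\frac{1+t}{2t}\big(1+\frac{(t-1)v}{2i}\big)$. For $v\in\HH$ this number has real part at least $1/2$ and modulus at most $t(1+|v|)$. By \eqref{Fbound}, $G^-(x+i)$ extends holomorphically to $\Im(x)<1$ and is $O((1+|x|)^{-3})$ on $\Im(x)\le1/2$. On $y=1$ we have $2G_z^-=(1+ix)\theta'-i(s-k)\theta$, so $G_z^-(x+i)$ also extends and is $O((1+|x|)^{-2})$ on $\Im(x)\le0$. Closing the contour in the lower half-plane shows that $I^-$ vanishes on all modes with $\alpha<0$. In the same way, using the upper half-plane, $I^+$ vanishes on all modes with $\alpha>0$.

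By \eqref{split} we conclude that $I^-(f-f^\sharp)=0$, which proves the lemma for $f-f^\sharp$. The second equality in \eqref{twoways} gives
\[
L^*\big((f^\sharp)^c,\bar s\big)=\int_i^{i-\infty}\{(f^\sharp)^c,\Psi^{\bar s,\bar\lambda}\}.
\]
By \eqref{refl}, the complex conjugate of the right side is $\int_i^{i+\infty}\{f^\sharp,\Psi^{s,\lambda}\}$.
\end{proof}

For $|\eta|<1$ set
\[
g_\eta(z):=\frac{z+\eta}{\eta z+1},\qquad \rho_\eta(z):=\frac{\eta z+1}{\sqrt{1-\eta^2}},\qquad (f|_kg_\eta)(z):=\rho_\eta(z)^{-k}f(g_\eta z).
\]
Let $n\ge4$ be an integer and $\eta=\varepsilon_n^{-1}$, so that $n=\eta+\eta^{-1}$. Then $t\mapsto g_\eta(it)$ parametrizes the geodesic from $\varepsilon_n^{-1}$ to $\varepsilon_n$. We consider the integral over a compact arc
\[
P_n(f,s):=\int_1^{\varepsilon_n^2}(f|_kg_\eta)(it)\,t^{s-1}dt .
\]
The arc reaches a height of about $n/2$, so the integrand is in general exponentially large in $n$.

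\begin{theorem}\label{geo}
There is a smooth function $\mathcal A_f(s,\eta)$ on $\C\times[0,\frac13]$, entire in $s$, such that $\mathcal A_f(s,0)=L^\natural(f,s)$ and, for all integers $n\ge4$ and all $s\in\C$,
\[
P_n(f,s)=\mathcal A_f(s,\varepsilon_n^{-1})+i^{-k}\varepsilon_n^{2s-k}\,\overline{\mathcal A_{f^c}(k-\bar s,\varepsilon_n^{-1})}.
\]
In particular, $\lim_{n\to\infty}P_n(f,s)=L^\natural(f,s)$ whenever $\Re(s)<k/2$.
\end{theorem}
\begin{proof}
Put $\Psi_\eta(z):=\overline{\rho_{-\eta}(z)}^{\,-k}\Psi(g_{-\eta}z)$. By the invariance of the Laplacian, $\Delta_k^*\Psi_\eta=\lambda\Psi_\eta$. The chain rule gives $g_\eta^*\{\phi,\Psi_\eta\}=\{\phi|_kg_\eta,\Psi\}$ for every smooth $\phi$. So along the geodesic $z=g_\eta(it)$ we have
\begin{equation}\label{ongeo}
\{\phi,\Psi_\eta\}=(\phi|_kg_\eta)(it)\,t^{s-1}dt .
\end{equation}

Let $\iota(z)=n-\bar z$, and let $t':=\eta^{-2}/t$. One checks that $\iota(g_\eta(it))=g_\eta(it')$ and that $\overline{\rho_\eta(it')}/\rho_\eta(it)=-i/(\eta t)$. Hence
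\[
\overline{(\phi|_kg_\eta)(it')}=i^k(\eta t)^k(\phi^\iota|_kg_\eta)(it).
\]
By \eqref{refl} and \eqref{ongeo}, the form $\{\phi^\iota,\Psi_\eta^\iota\}$ restricts to $-i^k\eta^{k-2\bar s}(\phi^\iota|_kg_\eta)(it)\,t^{k-\bar s-1}dt$ on the geodesic. Therefore
\begin{equation}\label{sym}
(\Psi_\eta^{s,\lambda})^\iota=-i^k\eta^{k-2\bar s}\,\Psi_\eta^{k-\bar s,\bar\lambda}.
\end{equation}

Fix a smooth $\chi\colon\R\to\R$ with $\chi(v)+\chi(1-v)=1$ for all $v$, and $\chi(v)=0$ for $v\ge2/3$. For $0<\eta\le1/3$ and $n=\eta+\eta^{-1}$, define
\begin{equation}\label{Adef}
\mathcal A_f(s,\eta):=\int_{g_\eta(i)}^i\{f,\Psi_\eta\}+\int_i^{i+\infty}\chi(x/n)\{f,\Psi_\eta\}.
\end{equation}
By \eqref{ongeo}, $P_n(f,s)$ is the integral of the closed form $\{f,\Psi_\eta\}$ from $g_\eta(i)$ to $\iota(g_\eta(i))$. We take the polygonal path through $i$ and $i+n$, and we insert $\chi(x/n)+\chi(1-x/n)=1$ on its horizontal part. The first segment and the term with $\chi(x/n)$ give $\mathcal A_f(s,\eta)$. To the rest we apply $\iota$, which reverses the path. By \eqref{refl} and \eqref{sym}, the complex conjugate of the rest is $i^k\eta^{k-2\bar s}\mathcal A_{f^\iota}(k-\bar s,\eta)$. Since $f^\iota=f^c$ for $n\in\Z$, this proves the identity.

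It remains to study $\mathcal A_f$ as $\eta\to0$. The first integral in \eqref{Adef} is smooth in $\eta$ and vanishes at $\eta=0$. For the second, consider the region
\[
0\le\eta\le\tfrac13,\qquad x\ge0,\qquad \eta x\le\tfrac34,\qquad \tfrac12\le y\le2 .
\]
The cutoff $\chi(x/n)=\chi(\eta x/(1+\eta^2))$ vanishes for $\eta x\ge20/27$, and $20/27<3/4$. We say that a function $b$ on this region has \emph{order} $A$ if, for all $l,l',m\ge0$,
\[
\partial_x^l\partial_y^{l'}\partial_\eta^mb\ll(1+x)^{A-l+m}.
\]
The functions $\eta x$, $\eta$ and $y$ have order $0$, and so do smooth functions of them. This includes $\chi(x/n)$ and all powers of $\rho:=\rho_{-\eta}(z)$ and $\bar\rho$, because $\Re(\rho)\ge1/4$. Now
\[
\Psi_\eta(z)=\bar\rho^{\,-k}\Big(\frac y{|\rho|^2}\Big)^{s-k}\theta(V),\qquad V:=\frac{x(1+\eta^2-\eta x)-\eta(1+y^2)}{(1-\eta^2)y}.
\]
Here $V$ has order $1$, and $1+|V|\asymp1+x$. By \eqref{symb} and the chain rule, $\chi(x/n)\Psi_\eta$ and $\chi(x/n)\partial_z\Psi_\eta$ have order $A$, uniformly for $s$ in a compact set.

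The second integral in \eqref{Adef} is thus a sum of two integrals $\int_0^\infty E(x)b(x)\,dx$. In each, $b$ has order $A$, and $E$ is $f(x+i)$ or $f_{\bar z}(x+i)$. Both choices of $E$ are periodic with mean zero. Let $E_1,E_2,\dots$ be the successive periodic primitives of $E$ with mean zero. Then
\[
\int_0^\infty Eb\,dx=\sum_{l=1}^M(-1)^lE_l(0)\,\partial_x^{l-1}b(0)+(-1)^M\int_0^\infty E_M\,\partial_x^Mb\,dx .
\]
If $M>A+m+1$, dominated convergence shows that the right side is $C^m$ in $\eta\in[0,\frac13]$ and holomorphic in $s$. So $\mathcal A_f$ extends smoothly to $\eta=0$, and $\mathcal A_f(s,0)$ is entire. At $\eta=0$, for sufficiently negative $\Re(s)$, the bound \eqref{symb} lets us undo the integrations by parts. This gives $\mathcal A_f(s,0)=\int_i^{i+\infty}\{f,\Psi\}$. By Lemma \ref{oneside} and the identity theorem, $\mathcal A_f(s,0)=L^\natural(f,s)$ for all $s$.
\end{proof}

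Finally, suppose that $k$ is even and that $f$ is modular for $\SL_2(\Z)$. The matrix $\gamma_n=\sm n&-1\\1&0\esm$ satisfies $\gamma_ng_\eta(z)=g_\eta(\varepsilon_n^2z)$. Hence $e^{k\ell/2}(f|_kg_\eta)(ie^\ell)$ has period $2\log\varepsilon_n$ in $\ell$, and so it is a function on $C_n$. For $t\in\frac\pi{\log\varepsilon_n}\Z$, the number $P_n(f,\frac k2+it)$ is its integral over $C_n$ against the character $e^{it\ell}$. Since $\varepsilon_n^{2it}=1$, Theorem \ref{geo} gives the following.

\begin{corollary}\label{closed}
Let $f$ be a weak Maass form of even weight $k$ for $\SL_2(\Z)$, with any eigenvalue and with vanishing constant term. Uniformly for bounded $t\in\frac\pi{\log\varepsilon_n}\Z$, its twisted cycle integrals over $C_n$ satisfy
\[
P_n\big(f,\tfrac k2+it\big)=L^\natural\big(f,\tfrac k2+it\big)+i^k\,\overline{L^\natural\big(f^c,\tfrac k2+it\big)}+O(1/n).
\]
\end{corollary}

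\begin{proof}[Proof of Theorem \ref{thmC}]
Apply Corollary \ref{closed} to $J$. We have $J^c=J$, $J^\sharp=0$ and $L^*(J,0)=-\int_i^{i+1}J\psi\,dz$.
\end{proof}

\end{document}
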